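\documentclass{article}

\usepackage[letterpaper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Mon}{\mathcal{M}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\quand}{\quad\text{and}\quad}
\newcommand{\ent}[1]{\lfloor #1\rfloor}
\newcommand{\cei}[1]{\lceil #1\rceil}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Short proofs for the rotation number and the attractor of\\ 3-interval piecewise $\lambda$-affine contractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
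\maketitle

\begin{abstract}
Guiraud, Hern\'andez, Meyroneinc and Nogueira found the parameters $(\delta,a)$ for which the map $x\mapsto\lambda x+\delta+d\,\Ind_{[a,1)}(x)\pmod 1$ has a given rotation number, and described the resulting symbolic dynamics and attractor. We give short, self-contained proofs of their three theorems, boundary cases included. Their condition is sufficient because it forces the map to respect an order relation with a rotation. It is necessary because a telescoping sum along the orbits of the generalized inverse of the map produces it. No continuity with respect to the parameters is used, and both arguments apply to any finite number of discontinuities.
\end{abstract}

\section{Introduction}

A contracted rotation is a map of $[0,1)$ of the form $x\mapsto\lambda x+\delta\pmod 1$, with $0<\lambda<1$ and $1-\lambda<\delta<1$. Its rotation number is known explicitly as a function of $\lambda$ and $\delta$, and its asymptotic dynamics is related to a rigid rotation by an explicit series \cite{B93,BC99,C99,JO19,LN18}. Similar results hold for two branches with different slopes \cite{GLN22,LN21}.

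Guiraud, Hern\'andez, Meyroneinc and Nogueira \cite{GHMN} extended this theory to maps with one more discontinuity. Fix $\lambda\in(0,1)$ and $d\in(0,1-\lambda)$. Write $\ent{x}$ and $\{x\}$ for the integer and fractional parts of $x$, and $\theta_a$ for the indicator function of $[a,\infty)$. Their family is
\begin{equation}\label{LIFT}
f(x)=\{F(x)\}\quad\forall x\in[0,1),\quad\text{where}\quad F(x)=\lambda x+\delta+(1-\lambda)\ent{x}+d\theta_a(\{x\})\quad\forall x\in\R
\end{equation}
and $a\in[0,1]$. The rotation number of $f$ is $\rho_f:=\lim_{n\to\infty}F^n(x)/n\pmod 1$. They prove that $\rho_f=\rho\in(0,1)$ if and only if $(\delta,a)$ lies in one of a family of explicit regions, indexed by a second number $\alpha\in[0,1]$. They also show that $\rho$ and $\alpha$ govern the coding and the attractor, through a monotone function $\phi$ modelled on that of Coutinho \cite{C99}.

As far as we know, the original proofs are the only ones available. They have three laborious parts, and the purpose of this paper is to replace each of them with a direct argument.

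First, the sufficiency of the condition is derived in \cite{GHMN} from the equation $F(\phi(y))=\phi(y+\rho)$. For rational $\rho$ this equation fails on part of the boundary of the regions, which is then reached by approximation and the continuity theorem of Rhodes and Thompson \cite{RT91}. We use instead the weaker relation
\[
x<\phi(y)\iff F(x)<\phi(y+\rho),
\]
which holds on the whole closed region and still determines the rotation number.

Second, the necessity is obtained in \cite{GHMN} by a search in the parameter space. One of the two conditions is solved for $\rho$ as a function of $\alpha$, this function is proved to be continuous, and the other condition is solved after a study of the one-sided limits of a composite series. We read $\alpha$ from the dynamics: it is $h(a)$, where $h$ is a semi-conjugacy from the generalized inverse of $F$ to a translation, with $h(0)=0$. One telescoping sum then gives all the required inequalities, whether $\rho$ is rational or not.

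Third, the attractor is identified in \cite{GHMN} by following the images of intervals and gaps, case by case. Here the irrational case is a consequence of the order relation above, and the rational case is a count of fixed points.

Several ingredients are borrowed. The function $\phi$, Lemmas \ref{BASIC} and \ref{DICT}, the computation of the lengths of the parameter intervals, and the passage through condition \eqref{E} come from \cite{GHMN}; we prove again all that we use. Studying a contracting circle map through its inverse is a known device, see \cite{GAK17}, and the construction of $h$ is classical rotation theory. The choice $\alpha=h(a)$ parallels the description of the rotation sets of $x\mapsto mx\pmod 1$ by a rotation number and a deployment vector, due to Goldberg and Tresser; the gap measure in Zakeri's account \cite{Z18} is the analogue of the jumps of $\phi$. Jeong \cite{J15} bounds the number of periodic orbits by counting the branches of an iterate, and we use the equality case of this count.

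Section \ref{PMR} fixes the notation and states the three theorems. Section \ref{GP} contains the elementary properties of $\phi$. The theorems are proved in Sections \ref{P1}, \ref{P2} and \ref{P3}, and Appendix \ref{APP} constructs $h$, so that no outside result on circle maps is needed.

\section{Preliminaries and main results}\label{PMR}

\subsection{The lift and the parameter set}

Put $c:=1-\lambda-d>0$. We write $u(z^-)$ for the left limit of a function $u$ at the point $z$. Let $\Mon$ be the set of non-decreasing functions $u:\R\to\R$ with $u(z+1)=u(z)+1$ for all $z$. For $u\in\Mon$, the difference $u(z)-z$ is bounded.

For $\alpha\in[0,1]$ we have $\ent{z-\alpha}=\ent{z}+\theta_\alpha(\{z\})-1$, and therefore
\begin{equation}\label{PSI}
\psi_\alpha(z):=(1-\lambda)\ent{z}+d\theta_\alpha(\{z\})=c\ent{z}+d\ent{z-\alpha}+d\qquad\forall z\in\R.
\end{equation}
The last expression shows that $\psi_\alpha$ is non-decreasing and right continuous, and it lets us treat the two discontinuities separately. Since $F(x)=\lambda x+\delta+\psi_a(x)$, the lift $F$ is a right continuous element of $\Mon$, and $f^n(x)=\{F^n(x)\}$.

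As in \cite{GHMN}, the parameter set is $M:=(c,1)\times[0,1]$. For $(\delta,a)\in M$ let $\eta_1:=(1-\delta-d)/\lambda$ and $\eta_2:=(1-\delta)/\lambda$. We split $M$ into three parts, and define a point $\eta$ in each case:
\[
M_1:\ a<\eta_1,\ \eta:=\eta_1;\qquad M_2:\ \eta_1\le a\le\eta_2,\ \eta:=a;\qquad M_3:\ \eta_2<a,\ \eta:=\eta_2.
\]
Then
\begin{equation}\label{ETA}
\lambda x+\delta+d\theta_a(x)\ge1\iff x\ge\eta\qquad\forall x\in\R,
\end{equation}
because the left side holds exactly when $x\ge\eta_2$ or $x\ge\max\{a,\eta_1\}$. The maps with zero rotation number will be those given by
\[
\mathcal F_1:=\{(\delta,a)\in M:(1-\lambda)a\ge\delta\}\quand\mathcal F_2:=\{(\delta,a)\in M:(1-\lambda)a\le\delta+d-1\}.
\]

\subsection{Main results}

\begin{definition}
For $\delta,\rho\in\R$ and $\alpha\in[0,1]$, set
\begin{equation}\label{PHI}
\phi(y)=\phi_{\delta,\rho,\alpha}(y):=\frac{\delta}{1-\lambda}+\sum_{k=1}^\infty\lambda^{k-1}\psi_\alpha(y-k\rho)\qquad\forall y\in\R,
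\end{equation}
\[
\delta(\rho,\alpha):=c+(1-\lambda)\sum_{k=1}^\infty\lambda^{k-1}\psi_{1-\alpha}(k\rho)\quand a(\delta,\rho,\alpha):=\phi_{\delta,\rho,\alpha}(\alpha).
\]
The symbols $\delta(\rho^-,\alpha)$ and $a(\delta,\rho^+,\alpha)$ stand for the left and right limits in the variable $\rho$.
\end{definition}

The next three statements are Theorems 2.3, 2.6 and 2.10 of \cite{GHMN}. All of them concern the condition
\begin{equation}\label{COND}
\delta\in I:=[\delta(\rho^-,\alpha),\delta(\rho,\alpha)]\quand a\in J_\delta:=[a(\delta,\rho^+,\alpha),a(\delta,\rho,\alpha)].
\end{equation}
We denote the lengths of these intervals by $|I|$ and $|J_\delta|$.

\begin{theorem}\label{THROT}
Let $\rho\in(0,1)$ and $\alpha\in[0,1]$. If $(\delta,a)\in M$ satisfies \eqref{COND}, then $\rho_f=\rho$. The intervals in \eqref{COND} have the following properties, where $\delta$ is arbitrary in items 2) and 3).
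\begin{enumerate}
\item $I\subset(c,1)$. For $\delta\in I$, the interval $J_\delta$ meets $[0,1]$, and it is contained in $[0,1]$ when $\alpha\in(0,1)$ or $\rho\notin\Q$.
\item Suppose $\rho\notin\Q$. If no integer $k\ne0$ satisfies $k\rho\in\Z+\alpha$, then $|I|=|J_\delta|=0$. Otherwise exactly one of the two lengths is positive.
\item Suppose $\rho=p/q$ in lowest terms. Then
\[
|I|\ge\frac{\lambda^{q-1}}{1-\lambda^q}(1-\lambda)\big(c+d\Ind_{\{0,1\}}(\alpha)\big)\quand|J_\delta|\ge\frac{\lambda^{q-1}}{1-\lambda^q}\big(c\Ind_{\{0,1\}}(\alpha)+d\big).
\]
In each of these bounds, equality holds exactly when no $r\in\{1,\dots,q-1\}$ satisfies $rp/q\in\Z+\alpha$.
\end{enumerate}
\end{theorem}

The second theorem says that \eqref{COND} accounts for every map with non-zero rotation number.

\begin{theorem}\label{THREC}
Let $(\delta,a)\in M$. Then $\rho_f\ne0$ if and only if $(\delta,a)\notin\mathcal F_1\cup\mathcal F_2$, and in that case \eqref{COND} holds with $\rho=\rho_f\in(0,1)$ and some $\alpha\in[0,1]$. Any such $\alpha$ satisfies $\alpha\le1-\rho$ if $(\delta,a)\in M_1$, and $\alpha\ge1-\rho$ if $(\delta,a)\in M_3$. If $(\delta,a)\in M_2$, then $\alpha=1-\rho$ provided that $\rho\notin\Q$ or $a\notin\{\eta_1,\eta_2\}$.
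\end{theorem}

The third one compares $f$ with the rotation $R_\rho(y):=\{y+\rho\}$ of $[0,1)$, and describes the attractor $\Lambda:=\bigcap_{n\ge0}f^n([0,1))$.

\begin{theorem}\label{THCOD}
Let $(\delta,a)\in M$, $\rho\in(0,1)$, $\alpha\in[0,1]$, and put $P:=\phi([0,1))$. The three properties below are equivalent.
\begin{enumerate}
\item Condition \eqref{COND} holds and, if $\rho\in\Q$, then $\delta\ne\delta(\rho,\alpha)$ and $a\ne a(\delta,\rho^+,\alpha)$.
\item $P\subset[0,1)$ and $f\circ\phi=\phi\circ R_\rho$ on $[0,1)$.
\item We have $\alpha\le1-\rho$, $\alpha=1-\rho$ or $\alpha\ge1-\rho$ according as $(\delta,a)$ lies in $M_1$, $M_2$ or $M_3$, and for all $y\in[0,1)$ and $n\ge0$,
\begin{equation}\label{CODES}
\theta_a(f^n(\phi(y)))=\theta_\alpha(R_\rho^n(y))\quand\theta_\eta(f^n(\phi(y)))=\theta_{1-\rho}(R_\rho^n(y)).
\end{equation}
\end{enumerate}
Assume that they hold. Then $P\subset\Lambda$. If $\rho\notin\Q$, then $P=\Lambda$ and $\overline\Lambda$ is a Cantor set. If $\rho=p/q$ in lowest terms, then $P$ is a single orbit of period $q$ when $q\alpha\in\Z$, while for $q\alpha\notin\Z$ it consists of two orbits of period $q$ and equals $\Lambda$, so that $f$ has no other periodic orbit.
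\end{theorem}

\section{General properties of $\phi$}\label{GP}

The series above converge uniformly for bounded $y$ and $\rho$, so one-sided limits in these variables can be taken term by term.

\begin{lemma}\label{BASIC}
The function $\phi$ is a right continuous element of $\Mon$, and for all $y\in\R$,
\begin{align}
\phi(y+\rho)&=\lambda\phi(y)+\delta+\psi_\alpha(y),\label{FE}\\
\phi(y)-\phi(y^-)&=\sum_{k=1}^\infty\lambda^{k-1}\big(c\Ind_\Z(y-k\rho)+d\Ind_\Z(y-\alpha-k\rho)\big).\label{JUMP}
\end{align}
If $\rho\notin\Q$, then $\phi$ is strictly increasing. If $\rho=p/q$ in lowest terms, then $\phi$ is a step function whose set of jumps is $S:=\frac1q\Z\cup(\alpha+\frac1q\Z)$.
\end{lemma}

\begin{proof}
The first claim and \eqref{JUMP} follow term by term from \eqref{PSI}, and \eqref{FE} is a shift of the index in \eqref{PHI}. For irrational $\rho$, the jumps given by \eqref{JUMP} are dense. For $\rho=p/q$ they form the set $S$, and every term of \eqref{PHI} is constant between consecutive points of $S$.
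\end{proof}

From now on, $(b,\beta)$ denotes either of the two pairs $(0,0)$ and $(a,\alpha)$.

\begin{lemma}\label{DICT}
We have $J_\delta=[\phi(\alpha^-),\phi(\alpha)]$,
\[
(1-\lambda)\phi(0^-)=\delta-\delta(\rho,\alpha)\quand(1-\lambda)\phi(0)=\delta-\delta(\rho^-,\alpha).
\]
Hence \eqref{COND} is equivalent to
\begin{equation}\label{C}
\phi(\beta^-)\le b\le\phi(\beta)\quad\text{for both pairs }(b,\beta).
\end{equation}
\end{lemma}

\begin{proof}
When $r$ decreases to $\rho$, each $\alpha-kr$ increases to $\alpha-k\rho$, so $a(\delta,\rho^+,\alpha)=\phi(\alpha^-)$. The left limit of the integer part at $-z$ is $-\ent z-1$. By \eqref{PSI}, this gives $\psi_\alpha((-z)^-)=-c-\psi_{1-\alpha}(z)$, and so
\[
\delta(r,\alpha)=-(1-\lambda)\sum_{k=1}^\infty\lambda^{k-1}\psi_\alpha((-kr)^-).
\]
Taking $r=\rho$ yields the formula for $\phi(0^-)$. When $r$ increases to $\rho$, the term $\psi_\alpha((-kr)^-)$ tends to $\psi_\alpha(-k\rho)$ by right continuity, which yields the formula for $\phi(0)$.
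\end{proof}

\begin{lemma}\label{TYPE}
Suppose that $(\delta,a)\in M$, $\rho\in(0,1)$ and $\alpha\in[0,1]$ satisfy \eqref{C}. Then $\alpha\le1-\rho$ if $(\delta,a)\in M_1$, and $\alpha\ge1-\rho$ if $(\delta,a)\in M_3$. If $(\delta,a)\in M_2$, then $\alpha=1-\rho$ in each of the following cases: (i) $a\notin\{\eta_1,\eta_2\}$; (ii) $\rho\notin\Q$; (iii) $\phi(\beta^-)<b$ for both pairs.
\end{lemma}

\begin{proof}
If $\alpha<1-\rho$, then $\psi_\alpha(\alpha)=d$, and \eqref{FE} and \eqref{C} give
\[
\lambda a+\delta+d\le\phi(\alpha+\rho)\le\phi(1^-)\le1,\quad\text{so that}\quad a\le\eta_1.
\]
If $\alpha>1-\rho$, then $\psi_\alpha(\alpha^-)=0$, and likewise
\[
\lambda a+\delta\ge\phi((\alpha+\rho)^-)\ge\phi(1)\ge1,\quad\text{so that}\quad a\ge\eta_2.
\]
This settles $M_1$, $M_3$ and case (i). In case (ii) the middle inequality of each chain is strict. In case (iii) the last inequality of the first chain and the first one of the second chain are strict.
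\end{proof}

\section{Proof of Theorem \ref{THROT}}\label{P1}

\begin{proposition}\label{ORDER}
If $\delta,\rho\in\R$ and $a,\alpha\in[0,1]$ satisfy \eqref{C}, then
\begin{equation}\label{ORD}
x<\phi(y)\iff F(x)<\phi(y+\rho)\qquad\forall x,y\in\R.
\end{equation}
In particular, $F^n(x)/n\to\rho$ for every $x\in\R$.
\end{proposition}

\begin{proof}
Take either pair $(b,\beta)$ and let $m=\ent{y-\beta}$. Since $\beta+m\le y<\beta+m+1$, we have
\[
b+m\le\phi(\beta)+m\le\phi(y)\le\phi(\beta^-)+m+1\le b+m+1.
\]
Thus $\ent{x-b}\ge\ent{y-\beta}$ if $x\ge\phi(y)$, and $\ent{x-b}\le\ent{y-\beta}$ if $x<\phi(y)$. By \eqref{PSI}, it follows that $\psi_a(x)\ge\psi_\alpha(y)$ in the first case and $\psi_a(x)\le\psi_\alpha(y)$ in the second. This proves \eqref{ORD}, because \eqref{FE} gives
\begin{equation}\label{DIFF}
F(x)-\phi(y+\rho)=\lambda(x-\phi(y))+\psi_a(x)-\psi_\alpha(y).
\end{equation}
Given $x$, choose $l\in\Z$ with $\phi(l)\le x<\phi(l+1)$. Iterating \eqref{ORD}, we get $\phi(l+n\rho)\le F^n(x)<\phi(l+1+n\rho)$, so $F^n(x)-n\rho$ is bounded.
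\end{proof}

\begin{proof}[Proof of Theorem \ref{THROT}]
Lemma \ref{DICT} and Proposition \ref{ORDER} show that \eqref{COND} implies $\rho_f=\rho$. By Lemma \ref{DICT} and \eqref{JUMP},
\[
|I|=(1-\lambda)\sum_{k=1}^\infty\lambda^{k-1}\big(c\Ind_\Z(k\rho)+d\Ind_\Z(\alpha+k\rho)\big),\qquad
|J_\delta|=\sum_{k=1}^\infty\lambda^{k-1}\big(c\Ind_\Z(\alpha-k\rho)+d\Ind_\Z(k\rho)\big).
\]
Item 2) follows, since for irrational $\rho$ at most one integer $k$ satisfies $k\rho\in\Z+\alpha$. For $\rho=p/q$, the terms with $q\mid k$ add up to the bounds of item 3). In either series, the other terms all vanish exactly when $rp/q\notin\Z+\alpha$ for every non-zero residue $r$ modulo $q$.

It remains to prove item 1). For $r\in(0,1)$ and $k\ge1$ we have
\[
0\le\psi_{1-\alpha}(kr)=c\ent{kr}+d\ent{kr+\alpha}\le(1-\lambda)k-c,
\]
and both inequalities are strict for large $k$. Summation gives $c<\delta(r,\alpha)<1$. As $\delta(r,\alpha)$ is non-decreasing in $r$, we obtain $I\subset(c,1)$. If $\delta\in I$, then $\phi(0)\ge0$ and $\phi(1^-)\le1$ by Lemma \ref{DICT}. Hence $J_\delta=[\phi(\alpha^-),\phi(\alpha)]$ meets $[0,1]$, and lies in $[\phi(0),\phi(1^-)]\subset[0,1]$ if $0<\alpha<1$. If $\alpha\in\{0,1\}$ and $\rho\notin\Q$, then $J_\delta$ is a single point by item 2), so it lies in $[0,1]$ as well.
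\end{proof}

\section{Proof of Theorem \ref{THCOD}}\label{P2}

\subsection{The three equivalent properties}

We compare each of the properties 1), 2) and 3) with the condition
\begin{equation}\label{E}
P\subset[0,1)\quand\theta_a(\phi(y))=\theta_\alpha(y)\quad\forall y\in[0,1).
\end{equation}

\noindent{\bf 1) $\Leftrightarrow$ \eqref{E}.} By the identity preceding \eqref{PSI} and by periodicity, \eqref{E} says that
\begin{equation}\label{FLOORS}
\ent{\phi(y)-b}=\ent{y-\beta}\quad\forall y\in\R
\end{equation}
for both pairs. As $\phi\in\Mon$, the relation \eqref{FLOORS} means that $\phi(y)<b\le\phi(\beta)$ for all $y<\beta$. By Lemma \ref{BASIC}, the supremum $\phi(\beta^-)$ of $\phi$ on $(-\infty,\beta)$ is attained if and only if $\rho\in\Q$. So \eqref{FLOORS} amounts to $\phi(\beta^-)<b\le\phi(\beta)$ for rational $\rho$, and to $\phi(\beta^-)\le b\le\phi(\beta)$ for irrational $\rho$. By Lemma \ref{DICT}, this is 1).

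\medskip
\noindent{\bf 2) $\Leftrightarrow$ \eqref{E}.} Both statements include $P\subset[0,1)$, so we assume it. For $y\in[0,1)$, we then have $\phi(R_\rho(y))=\{\phi(y+\rho)\}$ and, by \eqref{DIFF},
\[
F(\phi(y))-\phi(y+\rho)=d\big(\theta_a(\phi(y))-\theta_\alpha(y)\big).
\]
Thus $f(\phi(y))=\phi(R_\rho(y))$ if and only if the right side is an integer. As $0<d<1$, this means that it is zero.

\medskip
\noindent{\bf 3) $\Leftrightarrow$ \eqref{E}.} Both statements include $\theta_a\circ\phi=\theta_\alpha$ on $[0,1)$, so we assume it. For $y\in[0,1)$, equation \eqref{FE} becomes $\phi(y+\rho)=\lambda\phi(y)+\delta+d\theta_a(\phi(y))$, and \eqref{ETA} shows that $\phi(y)\ge\eta$ if and only if $\phi(y+\rho)\ge1$. Therefore $\theta_\eta\circ\phi=\theta_{1-\rho}$ on $[0,1)$ if and only if $\phi<1$ on $[\rho,1)$ and $\phi\ge1$ on $[1,1+\rho)$. Since $\phi\in\Mon$, this is the same as $P\subset[0,1)$. Hence \eqref{E} is equivalent to the case $n=0$ of \eqref{CODES}. Finally, if \eqref{E} holds, then the cases $n\ge1$ follow from 2), and the position of $\alpha$ follows from 1) and Lemma \ref{TYPE}.

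\subsection{The attractor}

Assume now that these properties hold. By 2) we have $f(P)=P$, so $P\subset\Lambda$. For the opposite inclusion and the Cantor property we need one more observation.

\begin{lemma}\label{PIECES}
For $n\ge1$, there is a partition of $[0,1)$ into at most $2n$ intervals on each of which $F^n$ is affine with slope $\lambda^n$.
\end{lemma}

\begin{proof}
Since $F^k\in\Mon$, each of the $2n$ non-decreasing functions $\ent{F^k(x)}$ and $\ent{F^k(x)-a}$, $0\le k<n$, changes value at most once on $[0,1)$. One of them, $\ent x$, is constant there. So $2n-1$ cuts suffice to make all of them constant, and the claim follows from \eqref{PSI}.
\end{proof}

\noindent{\bf Case 1: $\rho=p/q$ in lowest terms.} The set $S\cap[0,1)$ is one orbit of period $q$ of $R_\rho$ if $q\alpha\in\Z$, and two such orbits otherwise. By Lemma \ref{BASIC}, $\phi$ maps it bijectively onto $P$. By 2), $P$ is accordingly made of one or two orbits of period $q$ of $f$.

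Suppose $q\alpha\notin\Z$. By \eqref{FLOORS} and \eqref{DIFF} we have $F(\phi(y))=\phi(y+\rho)$ for all $y$, so $T:=F^q-p$ fixes the $2q$ points of $P$. Lemma \ref{PIECES} divides $[0,1)$ into at most $2q$ intervals on which $T$ is affine with slope $\lambda^q$. None of them contains two fixed points, so each contains exactly one point of $P$. Thus $T$ maps each interval into itself, contracting it towards that point. It follows that $T=f^q$ on $[0,1)$, and that every point of $f^{nq}([0,1))$ is within $\lambda^{nq}$ of the finite set $P$. Hence $\Lambda=P$.

\medskip
\noindent{\bf Case 2: $\rho\notin\Q$.} Let $x\in\Lambda$ and $y:=\inf\{t\in\R:\phi(t)>x\}$. Then $\phi(t)\le x\le\phi(y)$ for all $t<y$. Suppose that $x<\phi(y)$. For every $n$ there is $x_n\in\R$ with $F^n(x_n)=x$, and $n$ applications of \eqref{ORD} give
\[
\phi(t-n\rho)\le x_n<\phi(y-n\rho)\qquad\forall t<y.
\]
So $\phi$ jumps at $y-n\rho$ for every $n$. By \eqref{JUMP}, there are then infinitely many $k$ with $y-k\rho\in\Z\cup(\Z+\alpha)$, whereas irrationality allows at most two. Therefore $x=\phi(y)$, and $\ent y=\ent x=0$ by \eqref{FLOORS}. This proves $\Lambda=P$.

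The set $P$ has no isolated point, since $\phi$ is strictly increasing and right continuous. By Lemma \ref{PIECES}, $f^n([0,1))$ is a finite union of intervals of total length at most $\lambda^n$. Hence the perfect compact set $\overline\Lambda$ has Lebesgue measure zero, and it is a Cantor set. \qed

\section{Proof of Theorem \ref{THREC}}\label{P3}

A point need not have a backward orbit under $F$, but it always has one under the generalized inverse of $F$. We compare this orbit with the orbit of a translation.

\begin{proposition}\label{EXIST}
For any $\delta\in\R$ and $a\in[0,1]$, there are $\rho\in\R$ and $\alpha\in[0,1]$ for which \eqref{C} holds.
\end{proposition}

\begin{proof}
Let $G(x):=\inf\{t\in\R:F(t)\ge x\}$. Then $G\in\Mon$ and, as $F$ is right continuous,
\begin{equation}\label{INV}
F(G(x)^-)\le x\le F(G(x))\qquad\forall x\in\R.
\end{equation}
Lemma \ref{SEMI} provides $\rho\in\R$ and $h\in\Mon$ such that $h(0)=0$ and $h\circ G=h-\rho$. We set
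\[
\alpha:=h(a)\in[0,1].
\]
For both pairs $(b,\beta)$ and all $m\in\Z$, we have $h(b+m)=\beta+m$. So $x\ge b+m$ implies $h(x)\ge\beta+m$, and $x\le b+m$ implies $h(x)\le\beta+m$. In other words,
\begin{equation}\label{HFLOOR}
\ent{x-b}\le\ent{h(x)-\beta}\quand\cei{h(x)-\beta}\le\cei{x-b}\qquad\forall x\in\R.
\end{equation}
Now fix $x$, and put $y:=h(x)$ and $x_k:=G^k(x)$, so that $h(x_k)=y-k\rho$. For every $k\ge1$,
\[
\psi_\alpha((y-k\rho)^-)\ \le\ \psi_a(x_k^-)\ \le\ x_{k-1}-\lambda x_k-\delta\ \le\ \psi_a(x_k)\ \le\ \psi_\alpha(y-k\rho).
\]
Indeed, the inner inequalities are \eqref{INV} at the point $x_{k-1}$. The outer ones follow from \eqref{PSI} and \eqref{HFLOOR} at the point $x_k$, since the left limit of the integer part at $z$ is $\cei z-1$. Multiply by $\lambda^{k-1}$ and sum over $k\ge1$. As $x_k=O(k)$, the middle sum telescopes to $x-\delta/(1-\lambda)$, and we obtain
\[
\phi(y^-)\le x\le\phi(y).
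\]
The choices $x=0$ and $x=a$ give \eqref{C}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THREC}]
If $(\delta,a)\in\mathcal F_1$, then $F$ maps the interval $[0,\delta/(1-\lambda))\subset[0,a)$ into itself. If $(\delta,a)\in\mathcal F_2$, then $x_*:=(\delta+d-1)/(1-\lambda)$ lies in $[a,1)$ and $F(x_*)=x_*+1$. In both cases $\rho_f=0$.

Suppose $(\delta,a)\in M\setminus(\mathcal F_1\cup\mathcal F_2)$. The values of the periodic function $F(x)-x$ on $[0,a)$ and on $[a,1)$ belong respectively to
\[
[\delta-(1-\lambda)a,\ \delta]\quand[\delta-c,\ \delta+d-(1-\lambda)a],
\]
which are compact subsets of $(0,1)$. Take $\rho$ and $\alpha$ as in Proposition \ref{EXIST}. By Proposition \ref{ORDER} we have $\rho=\lim F^n(x)/n$, so $\rho\in(0,1)$ and $\rho=\rho_f$. Then \eqref{COND} holds by Lemma \ref{DICT}, and Lemma \ref{TYPE} gives the position of $\alpha$.
\end{proof}

\begin{remark}
The authors of \cite{GHMN} expect their results to extend to more discontinuities. For the rotation number criterion, the proofs above already do so. Let $d_0,\dots,d_N>0$ have sum $1-\lambda$, and let $a_0=0$ and $a_1,\dots,a_N\in[0,1]$. In the definitions of $F$ and $\phi$, replace $\psi_a(z)$ by $\sum_id_i\ent{z-a_i}$ and $\psi_\alpha(z)$ by $\sum_id_i\ent{z-\alpha_i}$. The proofs of Propositions \ref{ORDER} and \ref{EXIST} handle one pair $(b,\beta)$ at a time, so they apply unchanged to the pairs $(a_i,\alpha_i)$, with $\alpha_i:=h(a_i)$ in the second one. Thus $F^n(x)/n\to\rho$ if and only if there are $\alpha_0=0$ and $\alpha_1,\dots,\alpha_N\in[0,1]$ such that $\phi(\alpha_i^-)\le a_i\le\phi(\alpha_i)$ for all $i$.
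\end{remark}

\appendix
\section{Appendix: semi-conjugacy to a translation}\label{APP}

The following lemma is a standard form of Poincar\'e's construction. Neither $G$ nor $h$ is required to be continuous.

\begin{lemma}\label{SEMI}
For every $G\in\Mon$, there are $\tau\in\R$ and $h\in\Mon$ such that $h(0)=0$ and $h\circ G=h+\tau$.
\end{lemma}

\begin{proof}
For $n\ge1$, let $\ell_n$ and $u_n$ be the infimum and the supremum of the periodic function $G^n(x)-x$. If $x'-x\in[0,1]$, then $G^n(x')-G^n(x)\in[0,1]$, so $u_n-\ell_n\le1$. For all $n,k\ge1$ we have $k\ell_n\le G^{nk}(0)\le nu_k$. Hence $\tau:=\sup_n\ell_n/n$ satisfies $\ell_n\le n\tau\le u_n$, and $|G^n(x)-x-n\tau|\le1$ for all $n$ and $x$. Consequently
\[
h_0(x):=\limsup_{n\to\infty}\,(G^n(x)-n\tau)
\]
is finite, belongs to $\Mon$ and satisfies $h_0\circ G=h_0+\tau$. Take $h:=h_0-h_0(0)$.
\end{proof}

\end{document}
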